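\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lri}{\mathfrak{o}}
\newcommand{\Lri}{\mathfrak{O}}
\newcommand{\gri}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rad}{Rad}
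\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Representation zeta functions and height integrals]
{Representation zeta functions, height integrals and arithmetic groups
of type $A_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two principal theorems of Avni, Klopsch, Onn
and Voll on representation zeta functions. The first provides a uniform
formula and a functional equation for the pro-$p$ groups attached to a
perfect Lie lattice over a number ring. We obtain it by reading the zeta
function as a height integral on one smooth compactification of the dual
Lie algebra; no polyhedral cones or reciprocity theorems are needed.

The second states that arithmetic groups of type $A_2$ with the
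Congruence Subgroup Property have abscissa of convergence~$1$. We obtain
it from a single estimate at $s=1$, for inner and outer forms together,
without classifying orbits or extending characters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
The \emph{representation zeta function} of a group $G$ is the series
\[
\zeta_G(s)=\sum_{\chi\in\Irr(G)}\chi(1)^{-s}.
\]
It runs over the finite dimensional irreducible complex representations
of $G$, taken to be continuous for profinite groups and rational for
algebraic groups. Its abscissa of convergence $\alpha(G)$ measures how
fast their number grows with the dimension.

For an arithmetic group with the Congruence Subgroup Property (CSP),
Larsen and Lubotzky~\cite{LaLu} factorised this series into an Euler
product, whose non-archimedean factors belong to compact $p$-adic
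analytic groups. Such groups are accessible through the orbit method of
Howe~\cite{Ho}, Jaikin-Zapirain~\cite{Ja} and
Gonz\'alez-S\'anchez~\cite{Go}. On this basis Avni, Klopsch, Onn and
Voll~\cite{AKOV} proved two principal results: a local functional
equation, and the equality $\alpha=1$ for arithmetic groups of
type~$A_2$. The purpose of this paper is to prove both, in full
generality, by simpler means. No result of \cite{AKOV} or its sequels is
used.

\subsection{Main results}\label{subsec:results}
Fix a number field $k$ with ring of integers $\gri$. Let $\Lambda$ be an
$\gri$-Lie lattice, i.e.\ a Lie ring over $\gri$ which is free of finite
rank $d\ge1$, and assume that $k\otimes\Lambda$ is perfect. For a
non-archimedean place $v$, let $\gri_v$ be the completion and $q_v$ its
residue cardinality. For a finite extension $\Lri$ of $\gri_v$, with
uniformiser $\pi$, put $\g(\Lri)=\Lri\otimes\Lambda$. An integer $m\ge0$
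is \emph{permissible} if $\pi^m\g(\Lri)$ is potent and saturable as a
$\Z_p$-Lie lattice, as happens for all large $m$. In that case there is
a pro-$p$ group $\sG^m(\Lri)=\exp(\pi^m\g(\Lri))$.

\begin{thmABC}\label{thm:A}
There are a finite set $S$ of places of $k$ and a rational function
$R\in\Q(X_1,\dots,X_r,Y)$ with the following property. To each
non-archimedean $v\notin S$ one can attach algebraic integers
$\lambda_1,\dots,\lambda_r$ such that
\[
\zeta_{\sG^m(\Lri)}(s)
=q_v^{fdm}\,R(\lambda_1^f,\dots,\lambda_r^f,q_v^{-fs})
\]
for every finite extension $\Lri$ of $\gri_v$, of inertia degree $f$ and
any ramification, and every permissible $m$. Moreover,
\[
\zeta_{\sG^m(\Lri)}(s)\big|_{q_v\to q_v^{-1},\
\lambda_j\to\lambda_j^{-1}}
=q_v^{fd(1-2m)}\,\zeta_{\sG^m(\Lri)}(s).
\]
\end{thmABC}

The construction behind Theorem~\ref{thm:A} also controls the places
in~$S$.

\begin{thmABC}\label{thm:B}
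There is a finite set $P\subset\Q$ such that, for all non-archimedean
$v$, all $\Lri$ and all permissible $m$, the following hold.
\begin{enumerate}
\item The poles of $\zeta_{\sG^m(\Lri)}(s)$ have real parts in $P$, and
$\alpha(\sG^m(\Lri))\le\max P$.
\item Equality holds whenever $v$ lies in a certain set of positive
Dirichlet density.
\item The number $\alpha(\sG^m(\Lri))$ is independent of $m$ and does
not decrease when $\Lri$ is replaced by a finite extension.
\end{enumerate}
\end{thmABC}

We turn to the global result. As usual, arithmetic groups are understood
to be infinite and may be $S$-arithmetic.

\begin{thmABC}\label{thm:C}
Let $\bG$ be a connected, simply connected, absolutely almost simple
$k$-group of type $A_2$. Every arithmetic subgroup $\Gamma$ of $\bG$
with the CSP satisfies $\alpha(\Gamma)=1$.
\end{thmABC}

On the way we recover the explicit local formula in type $A_2$.

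\begin{thmABC}\label{thm:D}
Let $\lri$ be a compact discrete valuation ring of characteristic $0$,
with residue cardinality $q$ prime to $3$ and uniformiser $\pi$. Let $\g$
be $\mathfrak{sl}_3(\lri)$, or $\mathfrak{su}_3(\Lri,\lri)$ for the
unramified quadratic extension $\Lri$ of $\lri$. Accordingly, put
\[
b=(q-1)(q^2+q+1)^2\qquad\text{or}\qquad b=(q-1)(q^4+q^2+1).
\]
For permissible $m$, and with $t=q^{-s-2}$, the group
$\sG^m=\exp(\pi^m\g)$ satisfies
\[
\zeta_{\sG^m}(s)=q^{8m}\,
\frac{1+(b-q^5)t^2-(b+1)t^3+q^5t^5}{(1-q^5t^2)(1-q^8t^3)}
\qquad\text{and}\qquad \alpha(\sG^m)=\frac23 .
\]
\end{thmABC}

\begin{rem}
Theorems~\ref{thm:A} and~\ref{thm:C} are the theorems with the same
letters in \cite{AKOV}, and Theorem~\ref{thm:D} is Theorem~E there.
Theorem~\ref{thm:B} differs from its counterpart in one respect: the
preprint version of \cite{AKOV} has $P\subset\Q_{>0}$, whereas we claim
only $P\subset\Q$, as in \cite[Theorem~D]{KiKl}. This has no bearing on
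the other three theorems.
\end{rem}

\subsection{Discussion of results and techniques}
The proof of Theorem~\ref{thm:A} in \cite{AKOV} rests on Voll's
theory~\cite{Vo} of multivariate $p$-adic integrals. After a
principalisation, the integrand there still involves minima of linear
forms. These are handled with generating functions of polyhedral cones
and Stanley's reciprocity theorem. Kionke and Klopsch~\cite{KiKl} gave a
less technical proof. They start from an integral over the whole dual
space, and Proposition~\ref{pro:integral} below is in substance a case
of their Proposition~C(1). They then convert it into an infinite series
of Igusa integrals over a projective space, to which they adapt the
arguments of \cite{DeMe,Vo}.

We leave the integral as it is and observe that its integrand is the
height function of \emph{one} map $\bA^d\to\bP^M$. On a compactification
to which this map extends, the height is locally a single monomial. The
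integral then falls apart into products of geometric series, and each
summand of the resulting formula satisfies the functional equation by
itself. The evaluation on residue discs is due to Denef~\cite{De}, and
was applied to height integrals by Chambert-Loir and
Tschinkel~\cite[\S9]{ChTs}. The use of Poincar\'e duality is due to
Denef and Meuser~\cite{DeMe}. Our contribution is the reduction to this
situation.

Theorem~\ref{thm:C} is proved in \cite{AKOV} by going through seven
types of non-zero adjoint orbits, separately for $\SL_3$ and $\SU_3$,
with subcases according to whether characters extend. Later
work~\cite{AKOV2,OPS} determines the Euler factors exactly, by longer
arguments. We keep the outline of \cite{AKOV}, namely Clifford theory
over the first congruence subgroup, with Theorem~\ref{thm:B} covering
the exceptional places. The case analysis is replaced by one
observation: every inertia quotient of a non-trivial character has
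$O(q^2)$ conjugacy classes. By a theorem of Gallagher, this makes the
extension problem irrelevant.

The inertia quotients are the `shadows' of \cite{AKOV2}. Matrices of
rank one and the Cayley map already feature in \cite{AKOV}. Normal forms
for $3\times3$ matrices over local rings are studied in \cite{AOPV}, and
Zordan~\cite{Zo} derived the linear case of Theorem~\ref{thm:D} by
another counting argument.

\subsection{Organisation and notation}
Part~1 proves Theorems~\ref{thm:A} and~\ref{thm:B}, and Part~2 proves
Theorems~\ref{thm:D} and~\ref{thm:C}. The external results we rely on
are stated where they are first needed.

On a local field with residue cardinality $q$ we normalise
$|\pi|=q^{-1}$, and we give the valuation ring measure $1$. A vector is
\emph{primitive} if it is non-zero modulo $\pi$. The number of conjugacy
classes of a finite group $L$ is $\cl(L)$. Constants implied by $\ll$,
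$\gg$ and $\asymp$ are absolute unless stated otherwise.

\part{Height integrals}

\section{The orbit method and an integral formula}\label{sec:orbit}

Let $\h$ be a potent, saturable $\Z_p$-Lie lattice with $\Q_p\otimes\h$
perfect, and let $N=\exp(\h)$. For a continuous character $\omega$ of
the additive group $\h$, put
$\Rad(\omega)=\{z\in\h\mid\omega([z,\h])=1\}$. The orbit method
(\cite[Theorem~2.12, Corollary~2.13]{Ja}, \cite[Theorem~5.2]{Go}) gives
\begin{equation}\label{equ:orbit}
\zeta_N(s)=\sum_{\omega}|\h:\Rad(\omega)|^{-(s+2)/2}.
\end{equation}
In Section~\ref{sec:global}, where $N$ is uniform and $p\ge5$, we use
the correspondence behind this formula. There is a surjection
$\omega\mapsto\theta_\omega$ onto $\Irr(N)$ which is compatible with
automorphisms of $N$. Its fibres are the co-adjoint orbits, and the
orbit of $\omega$ has size $|\h:\Rad(\omega)|=\theta_\omega(1)^2$.

From now on the minors of a matrix are those of all sizes, including the
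empty minor~$1$.

\begin{lem}\label{lem:minors}
Let $O$ be a discrete valuation ring and $A$ a $d\times d$ matrix over
its field of fractions. The largest pole order of a minor of $A$ equals
the length of $O^d/\{z\in O^d\mid zA\in O^d\}$. If $A$ is alternating,
this number is even.
\end{lem}

\begin{proof}
Neither quantity changes when $A$ is multiplied on either side by an
element of $\GL_d(O)$. So we may take $A$ diagonal, and then both equal
the sum of the pole orders of the non-integral diagonal entries. The
non-zero elementary divisors of an alternating matrix occur in equal
pairs.
\end{proof}

Let $K$ be a finite extension of $\Q_p$, with valuation ring $\Lri$ and
residue cardinality $q$. Let $\g$ be an $\Lri$-Lie lattice with basis
$e_1,\dots,e_d$, such that $K\otimes\g$ is perfect. We identify $K^d$
with the dual space of $K\otimes\g$, and for $y\in K^d$ we put
\[
\cR(y)=\bigl(y([e_i,e_j])\bigr)_{i,j},\qquad
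H(y)=\max\{|F|\mid F\text{ a minor of }\cR(y)\}.
\]

\begin{pro}\label{pro:integral}
For permissible $m$, the group $\sG^m=\exp(\pi^m\g)$ satisfies
\[
\zeta_{\sG^m}(s)=q^{dm}\int_{K^d}H(y)^{-(s+2)/2}\,dy .
\]
\end{pro}

\begin{proof}
Choose a character $\psi$ of $K$ which is trivial on $\Lri$ but not on
$\pi^{-1}\Lri$. The characters of $\pi^m\g$ are the maps
\[
\omega_y\colon \pi^mz\mapsto\psi(\pi^{-m}y(z)),\qquad
y\in K^d/\pi^m\Lri^d .
\]
Since $\omega_y([\pi^mz,\pi^mw])=\psi(y([z,w]))$, an element $\pi^mz$
lies in $\Rad(\omega_y)$ exactly when $z\cR(y)$ is integral. By
Lemma~\ref{lem:minors},
\begin{equation}\label{equ:index}
|\pi^m\g:\Rad(\omega_y)|=H(y).
\end{equation}
Each coset of $\pi^m\Lri^d$ has measure $q^{-dm}$, so the claim follows
from \eqref{equ:orbit}.
\end{proof}

\section{Functional equations and poles}\label{sec:funeq}

\subsection{A compactification}
We return to the global lattice $\Lambda$ and form $\cR(y)$ with respect
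to an $\gri$-basis. Let $F_0=1,F_1,\dots,F_M\in\gri[y_1,\dots,y_d]$ be
its minors, and consider
\[
\varphi=(F_0:F_1:\dots:F_M)\colon\bA^d\to\bP^M .
\]
As $k\otimes\Lambda$ is perfect, the entries of $\cR(y)$ span all linear
forms in $y$. Hence $\varphi$ is a closed embedding into the affine
chart $x_0\ne0$.

Apply Hironaka's theorem~\cite{Hi} to the closure of the image. It
yields a smooth projective $k$-variety $X$ containing $\bA^d$ as a dense
open subset, such that $\varphi$ extends to a morphism $X\to\bP^M$ and
$X\setminus\bA^d$ is a simple normal crossings divisor
$\bigcup_{i\in T}D_i$. This divisor is the preimage of the hyperplane
$x_0=0$. Write
\begin{equation}\label{equ:divisors}
\varphi^*\{x_0=0\}=\sum_{i\in T}2N_iD_i,\qquad
\operatorname{div}(dy_1\wedge\dots\wedge dy_d)
=-\sum_{i\in T}(b_i+1)D_i .
\end{equation}
The multiplicity $2N_i>0$ is the largest pole order of an $F_j$ along
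$D_i$. It is even, by Lemma~\ref{lem:minors} applied to the local ring
of $X$ at $D_i$. Thus $N_i\in\N$ and $b_i\in\Z$. We set
\[
z_i=N_i(s+2)-b_i .
\]

Let $K$ be the field of fractions of a finite extension $\Lri$ of some
$\gri_v$, and let $q=q_v^f$ be its residue cardinality. Near a point of
$X(K)$, let $I$ index the divisors $D_i$ through the point. Choose local
co-ordinates $t$ which include equations $t_i$, $i\in I$, for these
divisors. Locally $\varphi=(g_0:\dots:g_M)$, where the $g_j$ are regular
functions without common zero and $g_0$ is a unit times
$\prod_{i\in I}t_i^{2N_i}$. Since $H=\max_j|g_j|/|g_0|$, on a small
neighbourhood we have
\begin{equation}\label{equ:monomial}
H(y)^{-(s+2)/2}\,dy=c_1^{-s-2}c_2\prod_{i\in I}|t_i|^{z_i-1}\,dt ,
\end{equation}
where $c_1$ and $c_2$ are integral powers of $q$. The complement of
$K^d$ in $X(K)$ has measure zero. So the only integral left to evaluate
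is
\begin{equation}\label{equ:geometric}
\int_{\pi^e\Lri}|t|^{z-1}\,dt=\frac{(1-q^{-1})q^{-ez}}{1-q^{-z}},
\end{equation}
which converges precisely for $\operatorname{Re}z>0$.

\subsection{Proof of Theorem~\ref{thm:A}}
Choose $S$ so large that the construction spreads out over $\gri_S$.
This means that $X$ extends to a smooth projective $\gri_S$-scheme, the
$D_i$ to a relative simple normal crossings divisor with complement
$\bA^d$, and $\varphi$ to a morphism, with \eqref{equ:divisors} still
valid. We also put into $S$ the places above one prime $\ell$. These
properties survive base change to any finite extension $\Lri$ of
$\gri_v$ with $v\notin S$.

Partition $X(K)=X(\Lri)$ into the fibres of reduction to $X(\F_q)$. Let
$\ol x\in X(\F_q)$, and let $I(\ol x)$ index the divisors through
$\ol x$. By Hensel's lemma, \'etale co-ordinates at $\ol x$ which
include equations for these divisors identify the fibre with
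$\pi\Lri^d$. On the fibre, units have absolute value $1$ and
$\max_j|g_j|=1$. Hence \eqref{equ:monomial} holds on all of it, with
$c_1=c_2=1$. By \eqref{equ:geometric}, the fibre contributes
\[
q^{-d}\prod_{i\in I(\ol x)}\frac{q-1}{q^{z_i}-1}
=q^{-d}\prod_{i\in I(\ol x)}(1+u_i),
\qquad\text{where } u_i=\frac{q-q^{z_i}}{q^{z_i}-1}.
\]
Expand the product and sum over $\ol x$. With $D_J=\bigcap_{i\in J}D_i$
and $D_\varnothing=X$, Proposition~\ref{pro:integral} becomes
\begin{equation}\label{equ:denef}
\zeta_{\sG^m(\Lri)}(s)
=q^{dm}\cdot q^{-d}\sum_{J\subseteq T}|D_J(\F_q)|\prod_{i\in J}u_i .
\end{equation}

Each non-empty $D_J$ is smooth and projective over $\gri_S$, of pure
relative dimension $d-|J|$. We use the following standard facts about
its $\ell$-adic cohomology; see \cite{Del} and \cite[Chapter~VI]{Mi}.
The Frobenius eigenvalues $\lambda_{J,h,j}$ at $v$ in degree $h$ are
non-zero algebraic integers, and their number does not depend on $v$.
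They satisfy
\[
|D_J(\F_{q_v^f})|=\sum_{h,j}(-1)^h\lambda_{J,h,j}^f
\qquad\text{for all } f\in\N .
\]
By Poincar\'e duality, $\lambda\mapsto q_v^{d-|J|}/\lambda$ matches the
eigenvalues in degree $h$ with those in degree $2(d-|J|)-h$.

Put $\lambda_1=q_v$, and list the $\lambda_{J,h,j}$ as
$\lambda_2,\dots,\lambda_r$. Since $q^{z_i}=q^{2N_i-b_i}(q^{-s})^{-N_i}$,
formula \eqref{equ:denef} has the required shape, with $R$ independent
of $v$, $\Lri$ and $m$.

Now invert $q_v$ and the $\lambda_j$. By duality, $|D_J(\F_q)|$ is
multiplied by $q^{|J|-d}$. Each $u_i$ is multiplied by $q^{-1}$, because
\[
\frac{q^{-1}-q^{-z_i}}{q^{-z_i}-1}
=q^{-1}\,\frac{q-q^{z_i}}{q^{z_i}-1}.
\]
So every summand in \eqref{equ:denef} is multiplied by $q^{-d}$. The
factor in front is multiplied by $q^{2d(1-m)}$, and the total is
$q^{d(1-2m)}$. \qed

\begin{exm}
For $\mathfrak{sl}_2$ and $p$ odd, $H(y)=\max(1,|y_1|,|y_2|,|y_3|)^2$.
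One may take $X=\bP^3$, with a single boundary divisor and
$(N_1,b_1)=(1,3)$. Then \eqref{equ:denef} gives the familiar expression
$q^{3m}(1-q^{-2-s})/(1-q^{1-s})$.
\end{exm}

\subsection{Proof of Theorem~\ref{thm:B}}
Put $\alpha_i=b_i/N_i-2$ and $P=\{\alpha_i\mid i\in T\}$. Let $v$ be
arbitrary. The compact manifold $X(K)$ is a finite disjoint union of
compact open sets on which \eqref{equ:monomial} holds. Subdivide these
into co-ordinate cosets modulo some power $\pi^e$. On such a coset each
$t_i$ either runs through $\pi^e\Lri$ or has constant absolute value.

By \eqref{equ:geometric}, the zeta function is therefore a finite sum of
terms, each a positive multiple of a power of $q^{-s}$ times a product
of factors $(1-q^{-z_i})^{-1}$. The index $i$ occurs exactly when
$D_i(K)\ne\varnothing$. So the poles have real parts in $P$. For real
$s$ the integrand is positive, and hence
\[
\alpha(\sG^m(\Lri))=\max\{\alpha_i\mid D_i(K)\ne\varnothing\}.
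\]
This proves (1) and (3). For (2), choose a finite extension of $k$ over
which every $D_i$ has a point, and take the places which split
completely in it. They have positive density by Chebotarev's theorem.
\qed

\part{Groups of type $A_2$}

\section{Principal congruence subgroups of $\SL_3$ and $\SU_3$}
\label{sec:explicit}

We adopt the setting of Theorem~\ref{thm:D}. In the linear case we put
$\Lri=\lri$. In the unitary case, $\sigma$ is the non-trivial
automorphism of $\Lri|\lri$ and $x^\circ=(x^\sigma)^{\mathrm t}$, so that
$\g=\{x\in\mathfrak{sl}_3(\Lri)\mid x^\circ=-x\}$.

Because $\Lri|\lri$ is unramified, Galois descent gives
$\Lri\otimes\g=\mathfrak{sl}_3(\Lri)$, and $\g/\pi^n\g$ is defined over
$\Lri/\pi^n$ by the same equations as $\g$. Because $3$ is a unit,
$\Mat_3(\Lri)=\Lri\oplus\mathfrak{sl}_3(\Lri)$. Consequently $\Tr(xy)$
is a perfect $\lri$-valued pairing on $\g$, and primitive elements of
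$\g$ are non-scalar modulo $\pi$. We write $\g_n^*$ for the set of
primitive elements of $\g/\pi^n\g$. By a \emph{rank-one matrix} over
$\Lri$ or $\Lri/\pi^n$ we mean a product $uw^{\mathrm t}$ of primitive
vectors.

\begin{lem}\label{lem:divisors}
Let $x\in\Mat_3(\Lri)$ be non-scalar modulo $\pi$. Then there is
$a=a(x)\in\N_0\cup\{\infty\}$ such that $\ad x$ has elementary divisors
\[
1,\,1,\,1,\,1,\,\pi^a,\,\pi^a,\,0,\,0,\,0
\]
on $\Mat_3(\Lri)$. For $n\ge1$, one has $a\ge n$ if and only if $x$ is
congruent modulo $\pi^n$ to a scalar plus a rank-one matrix.
\end{lem}

\begin{proof}
Choose a basis of $\Lri^3$ of the form $e_1,xe_1,e$, and write
$xe=c\,e_1+c'xe_1+\lambda e$. Put $y=x-\lambda$, $e_2=ye_1$ and
$e_3=e-c'e_1$. In the basis $e_1,e_2,e_3$ we have
\[
y=\begin{pmatrix}0&\alpha&\delta\\1&\beta&0\\0&\gamma&0\end{pmatrix}
\]
for some $\alpha,\beta,\gamma,\delta\in\Lri$. Let $a$ be the least
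valuation of $\alpha,\gamma,\delta$.

A matrix $z$ over $\Lri/\pi^n$ with columns $u=ze_1$ and $w=ze_3$
commutes with $y$ exactly when
\[
ze_2=yu,\qquad yw=\delta u,\qquad (y^2-\beta y-\alpha)u=\gamma w .
\]
In co-ordinates, the last two conditions are
\begin{align*}
(\alpha w_2+\delta w_3,\ w_1+\beta w_2,\ \gamma w_2)
 &=\delta\,(u_1,u_2,u_3),\\
(\gamma\delta u_2-\beta\delta u_3,\ \delta u_3,\ \gamma u_1-\alpha u_3)
 &=\gamma\,(w_1,w_2,w_3).
\end{align*}
The fourth and fifth of these six equations follow from the second and
third. The others say that $w_1=\delta u_2-\beta w_2$ and that a vector
product vanishes:
\[
(w_2,\ u_3,\ u_1-w_3)\times(\delta,\gamma,\alpha)=0 .
\]
The vector product with $(\delta,\gamma,\alpha)$ has elementary divisors
$\pi^a,\pi^a,0$, and $u_1,u_2$ are free. So, for every $n$, the kernel
of $\ad x$ modulo $\pi^n$ is isomorphic to
$(\Lri/\pi^n)^3\oplus(\Lri/\pi^{\min(a,n)})^2$. This determines the
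elementary divisors.

If $a\ge n$, then $y$ is visibly of rank one modulo $\pi^n$. Conversely,
let $x$ be congruent to a scalar plus a rank-one matrix $r$. Over the
field of fractions $\ad r$ has rank $4$. Hence the $5\times5$ minors of
$\ad x$ vanish modulo $\pi^n$, and $a\ge n$.
\end{proof}

In particular, for $j\le n$ the condition $a(x)\ge j$ makes sense for
$x\in\g_n^*$ and depends only on $x$ modulo $\pi^j$.

\begin{lem}\label{lem:count}
For $j\ge1$, exactly $b\,q^{5(j-1)}$ elements $x\in\g_j^*$ satisfy
$a(x)\ge j$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:divisors}, these are the elements of $\g/\pi^j\g$ of
the form $r-\Tr(r)/3$, with $r$ of rank one over $\Lri/\pi^j$. Any two
rank-one matrices kill a common primitive vector, so they cannot differ
by a non-zero scalar. Hence $r$ is determined by $x$.

In the linear case $r$ is arbitrary, and the number of choices is
\[
|\bP^2(\lri/\pi^j)|^2\,|(\lri/\pi^j)^\times|
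=(q^2+q+1)^2(q-1)\,q^{5(j-1)}.
\]
In the unitary case, uniqueness shows that $x^\circ=-x$ if and only if
$r^\circ=-r$. This means that $r=c\,uu^\circ$ for a unit $c$ with
$c^\sigma=-c$. There are $|\bP^2(\Lri/\pi^j)|=(q^4+q^2+1)q^{4(j-1)}$
choices for the line spanned by $u$. For each of them there are
$(q-1)q^{j-1}$ choices for~$c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Identify $\g$ with its dual by the trace form. Since
$\Tr(y[z,w])=\Tr([y,z]w)$, the matrix $\cR(y)$ has the same elementary
divisors as $\ad y$ on $\g$. Thus $H=1$ on $\g$, and for primitive $x$
and $n\ge0$, Lemma~\ref{lem:divisors} gives
\begin{equation}\label{equ:height}
H(\pi^{-n}x)^{1/2}=q^{3n-\min(a(x),n)}.
\end{equation}
Proposition~\ref{pro:integral} now yields
\[
q^{-8m}\zeta_{\sG^m}(s)
=1+\sum_{n\ge1}\sum_{x\in\g_n^*}t^{3n-\min(a(x),n)} .
\]
We have $t^{3n-c}=t^{3n}+(1-t)\sum_{j=1}^ct^{3n-j}$ and
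$|\g_n^*|=(q^8-1)q^{8(n-1)}$. By Lemma~\ref{lem:count}, for
$1\le j\le n$ there are $b\,q^{5(j-1)+8(n-j)}$ elements $x\in\g_n^*$ with
$a(x)\ge j$. Summing the geometric series, we find
\begin{equation}\label{equ:sl3}
q^{-8m}\zeta_{\sG^m}(s)=\frac{1-t^3}{1-q^8t^3}
+\frac{b\,t^2(1-t)}{(1-q^5t^2)(1-q^8t^3)} .
\end{equation}
This is the stated formula. For real $s$, convergence holds exactly when
$q^5t^2<1$ and $q^8t^3<1$, that is, when $s>2/3$.
\end{proof}

\section{Abscissae of convergence for arithmetic groups}
\label{sec:global}

We keep the notation of Section~\ref{sec:explicit} and assume in
addition that $\lri$ is unramified over $\Z_p$, with $p\ge5$. Let $G$ be
$\SL_3(\lri)$ or $\SU_3(\Lri,\lri)$. Its first congruence subgroup
$N=\exp(\pi\g)$ is uniform. The quotient $\ol G=G/N$ is the finite group
$\SL_3(q)$ or $\SU_3(q)$, of order $\gg q^8$. It lies in $\Mat_3(\F)$,
where $\F=\Lri/\pi$. Our goal is the following estimate.

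\begin{pro}\label{pro:local}
One has $\zeta_G(1)-1\asymp q^{-1}$, and every non-trivial irreducible
character of $G$ has degree $\gg q^2$.
\end{pro}

\subsection{Inertia quotients}

\begin{lem}\label{lem:algebra}
If $A$ is a unital $\F$-subalgebra of $\Mat_3(\F)$ of dimension $e$,
then $|A\cap\ol G|\le5q^{e-1}$.
\end{lem}

\begin{proof}
For scalars $c\in\F^\times$ and $g\in A\cap\ol G$, the map
$(c,g)\mapsto cg$ is at most three-to-one, since $\det(cg)=c^3$. In the
linear case this gives $(q-1)|A\cap\ol G|\le3q^e$.

In the unitary case, consider the pairs with $cc^\sigma=1$ and $1+cg$
invertible. Each $g$ occurs in at least $q-2$ of them. The Cayley map
$h\mapsto(1-h)(1+h)^{-1}$ sends the unitary matrices $cg$ injectively
into $A^-=\{z\in A\mid z^\circ=-z\}$. If $\xi=-\xi^\sigma\ne0$, then
$A^-\cap\xi A^-=0$, so that $|A^-|^2\le|A|=q^{2e}$. Hence
$(q-2)|A\cap\ol G|\le3q^e$. As $q\ge5$, the claim follows in both cases.
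\end{proof}

\begin{lem}\label{lem:inertia}
Let $x\in\g_n^*$, and let $L_x$ be the image in $\ol G$ of the
stabiliser of $x$ in $G$. Then $|L_x|\le5q^2$ if $a(x)<n$, and
$|L_x|\le5q^4$ if $a(x)\ge n$. In both cases $\cl(L_x)\le6q^2$.
\end{lem}

\begin{proof}
The centraliser of $x$ in $\Mat_3(\Lri/\pi^n)$ reduces modulo $\pi$ to a
subalgebra which contains $L_x$. Its dimension is the number of
elementary divisors of $\ad x$ divisible by $\pi^n$. This number is $3$
if $a(x)<n$, and $5$ otherwise. Lemma~\ref{lem:algebra} gives the bounds
on $|L_x|$.

It remains to bound $\cl(L_x)$ when $a(x)\ge n$. Then $L_x$ centralises
a matrix $r\in\Mat_3(\F)$ of rank one. Let $C$ be the centraliser of $r$
in $\Mat_3(\F)$, and let $B$ be the subalgebra $\F+\F r$. We claim that
every $g\in C\setminus B$ has a centraliser of dimension at most $3$
in~$C$.

Up to scaling and conjugation, $r$ is one of the matrix units $E_{33}$
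and $E_{13}$. In the first case $C=\Mat_2(\F)\times\F$ has centre $B$,
and the claim is clear. In the second case
$C=B\oplus\langle E_{12},E_{23},E_{22}\rangle$. If
$g\equiv\lambda E_{12}+\mu E_{23}+\nu E_{22}$ modulo $B$, then $[g,C]$
contains
\[
\nu E_{12}+\mu E_{13},\qquad \nu E_{23}+\lambda E_{13},\qquad
\lambda E_{12}-\mu E_{23}.
\]
These span a space of dimension at least $2$ unless
$\lambda=\mu=\nu=0$. Since $\dim C=5$, the claim follows.

By Lemma~\ref{lem:algebra}, at most $5q$ elements of $L_x$ lie in $B$,
and every other element commutes with at most $5q^2$ elements of $L_x$.
The class number is the average order of a centraliser, so
$\cl(L_x)\le5q+5q^2\le6q^2$.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:local}}
Consider first the characters of $\ol G$. By the character tables in
\cite{SiFr}, this group has $O(q)$ non-trivial irreducible characters of
degree $\asymp q^2$. The remaining non-trivial ones have degree
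$\asymp q^3$, and their number is $\asymp q^2$. Hence
$\zeta_{\ol G}(1)-1\asymp q^{-1}$.

Every other $\chi\in\Irr(G)$ lies over a non-trivial $\theta\in\Irr(N)$,
with inertia group $I_\theta$ say. By Clifford's theorem, $\chi$ lies
over exactly $|G:I_\theta|$ characters of $N$, and
$\chi(1)\ge|G:I_\theta|\,\theta(1)$. By Gallagher's theorem~\cite{Ga},
at most $\cl(I_\theta/N)$ irreducible characters of $G$ lie over
$\theta$. Therefore
\begin{equation}\label{equ:clifford}
0\le\zeta_G(1)-\zeta_{\ol G}(1)\le
\sum_{\theta\ne1}\frac{\cl(I_\theta/N)}{|G:I_\theta|^2\,\theta(1)} .
\end{equation}

In the notation of Proposition~\ref{pro:integral}, the non-trivial
characters of $\pi\g$ are the $\omega_y$ with $y=\pi^{1-n}x$, where
$n\ge1$ and $x\in\g_n^*$. This parametrisation is $G$-equivariant. Let
$\theta\in\Irr(N)$ correspond to the $N$-orbit of $x$. Then $I_\theta$
is the stabiliser of that orbit, so $I_\theta/N=L_x$. We split the sum
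in \eqref{equ:clifford} in two and apply Lemma~\ref{lem:inertia}.

\smallskip\noindent\emph{Terms with $a(x)<n$.}
Here $|G:I_\theta|\gg q^6$. Putting $t=q^{-3}$ in \eqref{equ:sl3} and
using $b\ll q^5$, we see that $\zeta_N(1)\ll q^8$. So these terms
contribute
\[
\ll q^2\cdot q^{-12}\cdot\zeta_N(1)\ll q^{-2}.
\]

\smallskip\noindent\emph{Terms with $a(x)\ge n$.}
Here $|G:I_\theta|\gg q^4$. By \eqref{equ:index} and \eqref{equ:height},
the $N$-orbit of $x$ has size $\theta(1)^2=q^{4(n-1)}$. By
Lemma~\ref{lem:count}, each $n$ thus gives $b\,q^{n-1}$ characters
$\theta$, of degree $q^{2(n-1)}$. So these terms contribute
\[
\ll q^2\cdot q^{-8}\sum_{n\ge1}b\,q^{-(n-1)}\ll q^{-1}.
\]

Hence $\zeta_G(1)-1\asymp q^{-1}$. Finally, in both cases
$\chi(1)\ge|G:I_\theta|\gg q^4$, which completes the bound on degrees.
\qed

\subsection{Proof of Theorem~\ref{thm:C}}
Let $\Gamma$ be commensurable to $\bG(\gri_S)$, where $S$ now denotes a
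finite set of places including the archimedean ones. We need two results
of Larsen and Lubotzky \cite[Corollary~4.5, Proposition~4.6]{LaLu}. The
abscissa $\alpha$ is a commensurability invariant. Moreover, under the
CSP, some finite index subgroup $\Gamma_0$ of $\bG(\gri_S)$ satisfies
\[
\zeta_{\Gamma_0}(s)
=\zeta_{\SL_3(\C)}(s)^{\kappa}\prod_{v\notin S}\zeta_{\Gamma_v}(s)
\]
for some $\kappa\in\N$, where $\Gamma_v$ is open in $\bG(\gri_v)$ and
equal to it for almost all $v$. By Weyl's dimension formula,
$\zeta_{\SL_3(\C)}(s)=\sum_{i,j\ge1}(ij(i+j)/2)^{-s}$. As
$ij(i+j)/2\ge ij$, this converges for $s>1$.

Choose an $\gri$-Lie lattice $\Lambda$ spanning the Lie algebra of
$\bG$. For almost all $v$, the model of $\bG$ over $\gri_v$ is a simply
connected semisimple group scheme with Lie algebra
$\gri_v\otimes\Lambda$. Such a scheme is quasi-split and splits over an
unramified extension, so in type $A_2$ it is $\SL_3$ or the unramified
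$\SU_3$; cf.\ \cite[Chapters~2, 3 and~6]{PlRa}. Thus there is a finite
set $S'\supseteq S$ outside which Proposition~\ref{pro:local} applies to
$\Gamma_v$ and Theorem~\ref{thm:D} applies to $\gri_v\otimes\Lambda$.

Comparing Theorem~\ref{thm:D} with Theorem~\ref{thm:B}(2), we find that
$\max P=2/3$ for $\Lambda$. Every $\Gamma_v$ is commensurable to
$\sG^m(\gri_v)$ for large $m$. By Theorem~\ref{thm:B}(1), the finitely
many factors with $v\in S'\setminus S$ therefore converge for $s>2/3$.

For $v\notin S'$ and fixed $s>1$, Proposition~\ref{pro:local} gives
\[
\zeta_{\Gamma_v}(s)-1
\ll q_v^{-2(s-1)}\bigl(\zeta_{\Gamma_v}(1)-1\bigr)\ll q_v^{1-2s},
\]
with constants depending only on $s$. Since $\sum_vq_v^{1-2s}$
converges, so does the Euler product. At $s=1$ the product diverges,
because $\zeta_{\Gamma_v}(1)-1\gg q_v^{-1}$ and $\sum_vq_v^{-1}=\infty$.
Hence $\alpha(\Gamma)=\alpha(\Gamma_0)=1$. \qed

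\end{document}
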